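\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tot}{\mathrm{Tot}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\hX}{\hat X}

\begin{document}
\title{Higher homotopy associativity of finite $H$-spaces of low rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$A_n$-space, finite $H$-space, symmetric product, Koszul complex, homotopy fixed point}
\subjclass[2020]{55P45 (primary), 55P60, 55S15, 55N22 (secondary)}
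\begin{abstract}
Let $p$ be an odd prime.
We prove that every $p$-local finite $H$-space of rank $r$ with torsion free homology admits an $A_{p-r}$-form, whatever its dimension and attaching maps are.
We also prove that $p-r$ is best possible for each $r\le p-2$, by a new obstruction which depends only on the action of $\mathcal{P}^1$.
Consequently, for $n\ge 3$, all such $H$-spaces of rank $r$ admit $A_n$-forms if and only if $p\ge r+n$.
\end{abstract}
\maketitle

\section{Introduction}
Stasheff \cite{Sta63} interpolated between $H$-spaces and loop spaces by the \textit{$A_n$-spaces}.
An $A_2$-space is an $H$-space and an $A_3$-space is a homotopy associative one.
It is a basic problem to find the largest $n$ for which a given finite $H$-space admits an $A_n$-form.
The problem is usually treated one prime at a time.
Zabrodsky \cite{Zab70a} glued localizations together to obtain a finite complex with an $A_{p-1}$-form and no $A_p$-form.
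Tsutaya \cite{Tsu15} recast the gluing as a homotopy pullback of $A_n$-spaces.
Such constructions take $p$-local $A_n$-spaces as their input, and in both papers the input consists of spheres and Lie groups.

Let $p$ be an odd prime.
By a \textit{$p$-local finite $H$-space} we mean a connected $p$-local $H$-space $X$ such that $H_*(X;\Z_{(p)})$ is finitely generated over $\Z_{(p)}$.
If the homology is torsion free, the cohomology is an exterior algebra on generators of odd degree, whose number is the \textit{rank} of $X$.

In rank one the answer is classical.
The sphere $S^{2m-1}_{(p)}$ is an $H$-space \cite{Ada61} and admits an $A_{p-1}$-form \cite{Sta63}, while an $A_p$-form exists only if $m$ divides $p-1$.
In higher rank, Cooke, Harper and Zabrodsky \cite{CHZ79} and Cohen and Neisendorfer \cite{CN84} showed that any complex with fewer than $p-1$ cells, all of odd dimension, generates a $p$-local finite $H$-space.
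Theriault \cite{The05} studied the homotopy associativity and commutativity of these spaces in rank less than $p-2$; see also \cite{Grb06} for rank two.
At the other end, $A_p$-forms are known to impose severe restrictions on the cohomology \cite{Hem18}, \cite{HW17}.
For $3<n<p$, we know of no general existence result in the literature beyond products of spheres and loop spaces.
In particular, the usual way to get an $A_n$-form is to take $p$ large compared with the \textit{dimension} of $X$.

Our first theorem shows that the rank alone is enough (Section \ref{sec_sym}).

\begin{thm}\label{thmA}
Let $p$ be an odd prime and $X$ a $p$-local finite $H$-space of rank $r<p$ with torsion free homology.
Then $X$ admits an $A_{p-r}$-form.
\end{thm}

For $r=1$ this is Stasheff's theorem.
We do not assume that $X$ is generated by a complex in the sense of \cite{CHZ79}, \cite{CN84}, and the $A_{p-r}$-form need not extend the given multiplication.

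Our second theorem shows that the bound cannot be improved (Section \ref{sec_non}).

\begin{thm}\label{thmB}
Let $p$ be an odd prime and $1\le r\le p-2$.
Let $X$ be a simply connected $p$-local complex of finite type with
\[
H^*(X;\F_p)=\Lambda\bigl(x,\mathcal{P}^1x,\ldots,(\mathcal{P}^1)^{r-1}x\bigr),\qquad \deg x=2m-1 .
\]
If $m\ge p^3$ and $m$ is prime to $p$, then $X$ admits no $A_{p-r+1}$-form.
\end{thm}

There are $H$-spaces with this cohomology for all $m\ge p^3$.
When $m$ is prime to $p$, the two theorems determine their higher associativity exactly.
We obtain the following.

\begin{cor}\label{corC}
Let $p$ be an odd prime, $r\ge1$ and $n\ge3$.
Every $p$-local finite $H$-space of rank $r$ with torsion free homology admits an $A_n$-form if and only if $p\ge r+n$.
\end{cor}

Both theorems come from the Koszul complex $\Gamma^jV\otimes\Lambda^aV$ of the space $V$ of generators.
The Cartan formula contracts this complex as long as $j+a<p$.
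An $A_n$-form involves the terms with $j\le n-1$ and $a\le r$, which accounts for the inequality $r+n\le p$.
When the inequality fails, the first term with $j+a=p$ carries an obstruction.

Several ideas are borrowed.
Separating obstruction groups by the eigenvalues of a power map is the method of \cite{CHZ79}.
Splitting suspensions by idempotents of symmetric groups is the method of \cite{CN84}.
Detecting classes by an automorphism of order $p$ of a formal group is due to Ravenel \cite{Rav78}.
Our use of the cyclic norm is modelled on \cite{HHR16}, and the differential in Lemma \ref{lem_diff} is a form of the first Hopkins--Miller differential (see \cite{Nav10}).
The relation between $\mathcal{P}^1$ and Jordan blocks for the cyclic group is also exploited in \cite{Cha22}.

We do not treat the prime $2$, and we do not decide what happens in Theorem \ref{thmB} when $m$ is small or divisible by $p$.

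Throughout, \textbf{$p$ is an odd prime, spaces are compactly generated and well-pointed of CW homotopy type, and spectra are $p$-local}.

\section{$A_n$-forms and $A_n$-structures}\label{sec_An}
An \textit{$A_n$-form} on $X$ is a family of maps $\mathcal{K}_i\times X^i\to X$, $2\le i\le n$, which is compatible with the face and degeneracy maps of the associahedra $\mathcal{K}_i$; see \cite{Sta63} or \cite[Section 2]{Tsu15}.
Its existence depends only on the homotopy type of $X$ \cite{BV73}.
We need a way to produce such a form and a way to use one.

\begin{prp}\label{prp_structure}
Let $E_n\to B_n$ be a fibration with fiber $X$, let $*=B_1\subset\cdots\subset B_n$ be subcomplexes, and let $E_i$ be the part of $E_n$ over $B_i$.
If the inclusion $E_i\to E_{i+1}$ is null-homotopic for $1\le i<n$, then $X$ admits an $A_n$-form.
\end{prp}
\begin{proof}
By \cite[Theorem 5]{Sta63}, it suffices to find a contraction $h:CE_{n-1}\to E_n$ with $h(CE_{i})\subset E_{i+1}$ for all $i$.
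Choose null-homotopies $k_i:CE_i\to E_{i+1}$ and put $h_1=k_1$.
Suppose $h_{i-1}:CE_{i-1}\to E_i$ is given.
The map $k_i\circ Ch_{i-1}$ on the double cone provides a homotopy, relative to $E_{i-1}$, between $h_{i-1}$ and $k_i|_{CE_{i-1}}$.
So we can deform $k_i$ to a null-homotopy $h_i$ extending $h_{i-1}$.
\end{proof}

Let $\Delta_{\le s}$ be the category of the ordered sets $[0],\ldots,[s]$.

\begin{prp}\label{prp_simplicial}
An $A_s$-form on $X$ determines a functor $X_\bullet$ from $\Delta_{\le s}^{\mathrm{op}}$ to spaces with $X_j\simeq X^j$, whose structure maps are homotopic to those of the bar construction.
\end{prp}
\begin{proof}
With $\mathcal{K}_0=\mathcal{K}_1=*$, the associahedra form an operad of contractible spaces \cite{BV73}, \cite[Section 6]{Tsu15}.
Consider its category of operators, as in \cite{MT78}.
The objects are $0,\ldots,s$, and a morphism from $j$ to $i$ is a monotone map $\delta:[i]\to[j]$ with a point of $\prod_{t=1}^i\mathcal{K}_{\delta(t)-\delta(t-1)}$.
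The $A_s$-form makes $j\mapsto X^j$ a continuous functor on this category.
The projection to $\Delta_{\le s}^{\mathrm{op}}$ is a homotopy equivalence on the morphism spaces.
Hence the homotopy left Kan extension along it is the required functor.
\end{proof}

The homotopy colimit $P$ of $X_\bullet$ has a filtration $*\simeq P_0\subset\cdots\subset P_s=P$ with $P_j/P_{j-1}\simeq\Sigma^jX^{\wedge j}$.
Stably, the connecting maps are the differentials of the normalized bar complex.

\section{Weights on $p$-complete $H$-spaces}\label{sec_weight}
In this section and the next, $X$ is a simply connected $p$-local finite $H$-space with torsion free homology and of rank $r\le p-2$, and $n=p-r$.
We write $\hat Y$ for the $p$-completion of $Y$.
Unless coefficients are shown, $H^*(Y)=H^*(Y;\Z_p)$ and $H_*(Y)=\lim_kH_*(Y;\Z/p^k)$.

Let $\mu\subset\Z_p^\times$ be the group of $(p-1)$-st roots of unity.
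Every $\Z_p[\mu]$-module is a direct sum of eigenspaces.
We say that an element has \textit{weight} $w\in\Z/(p-1)$ if each $\zeta\in\mu$ multiplies it by $\zeta^w$.
By an \textit{equivariant map} of pointed $\mu$-spaces we mean a homotopy fixed point of the pointed mapping space.

\begin{lem}\label{lem_coprime}
\begin{enumerate}
\item
Let $\mu$ act on a connected space $Y$ such that $\pi_1Y$ is a nilpotent pro-$p$ group and the higher homotopy groups are $\Z_p$-modules.
Then $Y^{h\mu}$ is nonempty and connected.
\item
Let $Y$ be a simply connected pointed $\mu$-space whose homotopy groups are finitely generated $\Z_p$-modules, and let $(B,C)$ be a pair of pointed $\mu$-spaces with $H_*(B,C;\F_p)$ finite.
If no weight occurs in both $H_*(B,C;\F_p)$ and $\pi_*Y$, then every equivariant map $C\to Y$ extends equivariantly over $B$.
\end{enumerate}
\end{lem}
\begin{proof}
The order of $\mu$ is prime to $p$, so $H^i(\mu;M)=0$ for $i>0$ and any $\Z_p[\mu]$-module $M$.
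An extension of $\mu$ by a nilpotent pro-$p$ group splits, uniquely up to conjugation.
Thus (1) follows by obstruction theory.
The obstructions in (2) lie in the groups $H^{k+1}(B,C;\pi_kY)^\mu$, which vanish by the hypothesis.
\end{proof}

Fix a multiplication on $X$ and an integer $\lambda$ which is a primitive root mod $p$.
Let $\varphi:X\to X$ be the $\lambda$-th power map, with any bracketing.
It multiplies $\pi_*X$ and the indecomposables of $H^*(X;\Z_{(p)})$ by $\lambda$.
Since $\lambda,\ldots,\lambda^r$ are distinct mod $p$, we can choose exterior generators $x_1,\ldots,x_r$ of $H^*(X;\Z_{(p)})$ with $\varphi^*x_i=\lambda x_i$.

\begin{lem}\label{lem_action}
The space $\hX$ has a pointed action of $\mu$ for which $\pi_*\hX$ and the classes $x_i$ have weight one.
\end{lem}
\begin{proof}
The group of pointed self-equivalences of $\hX$ is profinite \cite{Sul74}.
By induction on the Postnikov tower, those acting trivially on $\pi_*\hX\otimes\F_p$ form a pro-$p$ group, which contains $\varphi^{p-1}$.
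So the sequence $\varphi^{p^k}$ converges to an element of order dividing $p-1$.
It multiplies $\pi_*\hX$ and each $x_i$ by $\lim_k\lambda^{p^k}$, a generator of $\mu$.
This action up to homotopy comes from an actual one, because the obstructions lie in the higher cohomology of $\mu$ with coefficients in $\Z_p$-modules \cite{Coo78}.
\end{proof}

Let $V\subset H_*(\hX)$ be the part of weight one.
It is dual to the span of the $x_i$ and consists of primitive elements.
We identify $H_*(\hX)$ with $\Lambda V$ so that multiplication by $v\in V$ is dual to the derivation $x_i\mapsto\langle v,x_i\rangle$.
The summand $\Lambda^aV$ has weight $a$.

Let $\mathcal{A}$ be the identity component of the monoid $\Map(\hX,\hX)$, on which $\mu$ acts by conjugation.
An equivariant map to $B\mathcal{A}$ classifies a $\mu$-equivariant fibration with fiber $\hX$.

\begin{lem}\label{lem_hopf}
The weights occurring in $\pi_*B\mathcal{A}$ are among $1-a$, $0\le a\le r$.
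The evaluation $\mathcal{A}\to\hX$ has an equivariant section $h$.
\end{lem}
\begin{proof}
The group $\pi_k\mathcal{A}$ is filtered by subquotients of the groups $H^i(\hX;\pi_{i+k}\hX)$, which gives the first assertion.
Sections exist since $\hX$ is an $H$-space.
The space of pointed sections is a torsor under $\mathcal{G}=\Map_*(\hX,\mathcal{A}_*)$, where $\mathcal{A}_*$ is the fiber of the evaluation.
This equivariant torsor is classified by a point of $(B\mathcal{G})^{h\mu}$.
That space is connected by Lemma \ref{lem_coprime} (1), so the torsor has a homotopy fixed point.
\end{proof}

We recall how to take retracts.
Let $Z$ be the completion of the suspension of a connected finite complex.
Then $[Z,Z]$ is a nilpotent pro-$p$ group under the sum, so we can form $\Z_p$-linear combinations of self-maps.
It is a profinite monoid under composition, so the powers $e^{k!}$ of any $e\in[Z,Z]$ converge to an idempotent $e^\infty$.
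The completed mapping telescope $W$ of $e^\infty$ comes with maps $\rho:Z\to W$ and $\iota:W\to Z$ such that $\iota\rho\simeq e^\infty$.
If $e_*$ is idempotent on $p$-adic or mod $p$ homology, then $\iota_*$ is an isomorphism onto its image.
If $\mu$ acts on $Z$ and commutes with $e$ up to homotopy, then $e^\infty$ is an idempotent equivariant map by Lemma \ref{lem_coprime} (1), and $W$, $\rho$, $\iota$ are equivariant.

Apply this to the completion of $\Sigma\hX$ and to
\[
e=\sum_{\zeta\in\mu}\frac{\zeta^{-1}}{p-1}\cdot\Sigma\zeta ,
\]
where $\Sigma\zeta$ is the suspension of the action of $\zeta$.
We obtain a $\mu$-space $C$ with $\tilde H_*(C)\cong\Sigma V$ and equivariant maps $\rho$, $\iota$.
Let $\tilde h$ be the map from the completion of $\Sigma\hX$ to $B\mathcal{A}$ adjoint to $h$, and put
\[
f=\tilde h\iota:C\to B\mathcal{A}.
\]
Let $\sigma:\hX\times\hX\to\hX$ be the clutching function of the fibration over $\Sigma\hX$ classified by $f\rho$.
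It is equivariant and $\sigma(*,z)=z$.

\begin{lem}\label{lem_clutch}
For $v\in V$ and $u\in\Lambda V$ we have $\sigma_*(v\otimes u)=vu$.
\end{lem}
\begin{proof}
Regard $v$ as a homology class of the loop space of the completion of $\Sigma\hX$.
The adjoint of $e$ is a pointwise product of powers of the maps $\zeta$, and $v$ is primitive of weight one.
Hence $(\Omega e)_*v=v$, and so $(\Omega e^\infty)_*v=v$.
Since $f\rho\simeq\tilde he^\infty$ and $h$ is a section, $\sigma_*(v\otimes1)=v$.

As $v$ is primitive, the operator $u\mapsto\sigma_*(v\otimes u)$ is dual to a derivation of $H^*(\hX)$.
This derivation lowers the weight by one.
Since $r\le p-2$, it sends $x_i$ to a scalar, which is $\langle v,x_i\rangle$ by the first paragraph.
\end{proof}

\section{Fibrations over symmetric products}\label{sec_sym}
Let $B_i=\SP^{i-1}(C)$ be the $(i-1)$-fold symmetric product, $1\le i\le n$.
Thus $B_1=*$ and $B_2=C$.
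For $j<p$ we have
\[
H_*(B_{j+1},B_j)\cong\Gamma^j(\Sigma V),
\]
the module of symmetric tensors, and it has weight $j$.

\begin{lem}\label{lem_extend}
The map $f:C\to B\mathcal{A}$ extends equivariantly over $B_n$.
\end{lem}
\begin{proof}
The weights of $H_*(B_n,C)$ are $2,\ldots,n-1$.
If $2\le j\le n-1$ and $0\le a\le r$, then $2\le j+a\le p-1$, so $j\not\equiv1-a$ mod $p-1$.
Apply Lemmas \ref{lem_coprime} (2) and \ref{lem_hopf}.
\end{proof}

Let $E_n\to B_n$ be the resulting equivariant fibration and let $E_i$ be its part over $B_i$.
We compute the homology of $E_i$.

The map $(\Sigma\hX)^j\to C^j\to\SP^j(C)$ gives a map of pairs $((C\hX)^j,\hX^{*j})\to(B_{j+1},B_j)$.
Here $C\hX$ is the cone, and the boundary of $(C\hX)^j$ is the join $\hX^{*j}\simeq\Sigma^{j-1}\hX^{\wedge j}$.
Trivializing the fibration over the contractible space $(C\hX)^j$, we obtain
\begin{equation}\label{eq_char}
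\bigl((C\hX)^j,\hX^{*j}\bigr)\times\hX\longrightarrow(E_{j+1},E_j).
\end{equation}
Let $\theta_j:\tilde H_*(\Sigma\hX)^{\otimes j}\otimes\Lambda V\to H_*(E_{j+1},E_j)$ be the induced map.
It is invariant under permutations of the $j$ factors.
Comparing the relative Serre spectral sequences shows that it restricts to an isomorphism
\[
\Gamma^j(\Sigma V)\otimes\Lambda V\cong H_*(E_{j+1},E_j).
\]
Let $\kappa$ denote the Koszul differential
\[
\kappa(\Sigma v_1\otimes\cdots\otimes\Sigma v_j\otimes u)=\sum_{k=1}^j\Sigma v_1\otimes\cdots\widehat{\Sigma v_k}\cdots\otimes\Sigma v_j\otimes v_ku .
\]

\begin{lem}\label{lem_homology}
Up to sign, the boundary $H_*(E_{j+1},E_j)\to H_*(E_j,E_{j-1})$ is $\kappa$.
For $2\le i\le n-1$, the map $\tilde H_*(E_i)\to H_*(E_i,E_{i-1})$ is an isomorphism onto $\kappa(\Gamma^i(\Sigma V)\otimes\Lambda V)$.
\end{lem}
\begin{proof}
Consider the face of $(C\hX)^j$ on which the $k$-th coordinate lies in $\hX$.
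Over it, the trivializations for $j$ and for $j-1$ differ by a family of maps $\hX\times\hX\to\hX$ parametrized by the other $j-1$ cones.
The parameter space is contractible, and at its basepoint the map is $\sigma$.
So the first assertion follows from Lemma \ref{lem_clutch}.

The filtration $E_1\subset\cdots\subset E_i$ therefore gives a spectral sequence whose $E^1$-term is the Koszul complex truncated at $j=i-1$.
The full complex is acyclic.
Hence the $E^2$-term consists of the class of the basepoint and the cycles with $j=i-1$, and the second assertion follows.
\end{proof}

\begin{prp}\label{prp_null}
For $1\le i\le n-1$, the map $E_i\to\hat E_{i+1}$ is null-homotopic.
\end{prp}
\begin{proof}
Let $g:\hX^{*i}\times\hX\to E_i$ be the restriction of \eqref{eq_char}.
Its composite with $E_i\to E_{i+1}$ extends over $(C\hX)^i\times\hX$, so it factors up to homotopy through the fiber inclusion $\hX\to E_{i+1}$.

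For $i=1$ we see that $z\mapsto\sigma(z,*)$ becomes null-homotopic in $E_2$.
This self-map of $\hX$ is equivariant and is the identity on $V$.
So it fixes each $x_i$ and is an equivalence.
Thus $\hX\to E_2$ is null-homotopic.

Let $i\ge2$.
Since the fiber inclusion is null-homotopic, $g$ factors through a map
\[
\bar g:\hX^{*i}\wedge\hX_+\to E_i .
\]
The composite of $\bar g$ with $E_i\to E_{i+1}$ is null-homotopic.
Indeed, it is so on $\hX^{*i}\times\hX$, and the connecting map $\hX^{*i}\wedge\hX_+\to\Sigma\hX$ is trivial because $\hX$ is a retract of $\hX^{*i}\times\hX$.

For $0\le a\le r-1$ put $w=i+a$, so that $w<p$.
Iterating $\sigma$ gives a map $\hX^a\to\hX$ which sends $v_1\times\cdots\times v_a$ to $v_1\cdots v_a$.
As $\hX^{*i}$ is a suspension, $\hX^{*i}\wedge\hX^{\wedge a}$ is a wedge summand of $\hX^{*i}\wedge(\hX^a)_+$.
Composing these maps with $\bar g$, we get
\[
g_w:\Sigma^{i-1}\hX^{\wedge w}\to E_i ,
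\]
which is null-homotopic in $E_{i+1}$.

Now take homology mod $p$ and use Lemma \ref{lem_homology} to embed $\tilde H_*(E_i)$ in $\Gamma^{i-1}(\Sigma V)\otimes\Lambda V$.
On the summand $\Sigma^{i-1}V^{\otimes w}$, the map $(g_w)_*$ is the projection to $\Gamma^i(\Sigma V)\otimes\Lambda^aV$ followed by $\pm\kappa$.
Its target $\Gamma^{i-1}(\Sigma V)\otimes\Lambda^{a+1}V$ is a summand of $\Sigma^{i-1}V^{\otimes w}$, so the map is given by an element $b$ of the group ring $\F_p[\Sigma_w]$.
This ring is semisimple, so $b=bcb$ for some $c$.
Then $cb$ is an idempotent, and $b$ maps the image of $cb$ isomorphically onto the image of $b$.

Permutations of the factors and the actions of $\mu$ on them give a self-map of the completion of $\Sigma^{i-1}\hX^{\wedge w}$ which induces the projection onto $cb\cdot\Sigma^{i-1}V^{\otimes w}$.
Let $W_w$ be the corresponding retract.
By Lemma \ref{lem_homology}, the maps $g_w$ define a mod $p$ homology equivalence $\bigvee_wW_w\to\hat E_i$.
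It is null-homotopic in $\hat E_{i+1}$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
There is nothing to prove when $r=p-1$.
If $X$ is not simply connected, then $\pi_1X$ is a free $\Z_{(p)}$-module, and $X$ is the product of localized circles and a simply connected $H$-space of smaller rank.
So we may assume that $X$ is as in Section \ref{sec_weight}.
It remains to pass from $\hX$ to $X$.

Let $C^0$ be the mapping telescope of the self-map $\prod_{a=2}^r(\Sigma\varphi-\lambda^a)$ of $\Sigma X$.
The classes $\Sigma x_i$ come from a basis $y_i$ of $\tilde H^*(C^0;\Z_{(p)})$, and $\iota$ induces an equivalence from $C$ to the completion of $C^0$.
Hence $B_i^0=\SP^{i-1}(C^0)$ has the same completion as $B_i$, compatibly with the inclusions.
As $B\mathcal{A}$ is $p$-complete, our fibration induces a fibration $E'\to B_n^0$ with fiber $\hX$.
The classes $y_i$ extend to $B_n^0$ by summing over the points of a configuration.

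We claim that $x_i$ transgresses to $y_i$.
The relative Serre spectral sequence for $H^*(E_n,\hX)$ starts from $\tilde H^*(B_n)\otimes H^*(\hX)$.
The weights there are the numbers $j+a$ with $1\le j\le n-1$ and $0\le a\le r$.
So the part of weight one is $\tilde H^*(C)\otimes1$, and the coboundary of $x_i$ lies in it.
Pulling back to $\Sigma\hX$ and using $\sigma_*(v\otimes1)=v$, we see that this coboundary is $y_i$, with the appropriate sign convention.

Put $K=\prod_iK(\Z_{(p)},\deg x_i)$.
Let $L$ and $L'$ be the principal fibrations over $B_n^0$, with fibers $K$ and $\hat K$, which are classified by the $y_i$.
By the claim there is a fiberwise map $E'\to L'$ which is $(x_i):\hX\to\hat K$ on the fiber.
Let $E^0_n\to B^0_n$ be the homotopy pullback of $E'\to L'\leftarrow L$.
Its fiber is the homotopy pullback of $\hX\to\hat K\leftarrow K$.
This is $X$, because the homotopy groups of the fiber of $(x_i):X\to K$ are finite $p$-groups.

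The part $E_i^0$ over $B_i^0$ is the localization of a simply connected finite complex, and its completion is $\hat E_i$.
A map between such spaces is null-homotopic if its completion is \cite{Sul74}.
So $E_i^0\to E_{i+1}^0$ is null-homotopic by Proposition \ref{prp_null}, and Proposition \ref{prp_structure} gives an $A_n$-form on $X$.
\end{proof}

\begin{rem}
The assumption on the homology cannot be dropped.
Harper's $H$-space \cite{Har79} has the rational cohomology of a product of two spheres and has $p$-torsion.
Its mod $p$ cohomology is primitively generated for degree reasons.
By \cite{Zab70b}, it therefore has no homotopy associative multiplication.
\end{rem}

\section{Bar constructions in length $p$}\label{sec_bar}
From now on $1\le r\le p-2$, and we put
\[
s=p-r+1,\qquad q=2p-2,\qquad \delta=(r-1)q .
\]
Let $X$ be as in Theorem \ref{thmB} and give it a minimal $p$-local cell structure.
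The cells correspond to the exterior monomials, and we call the number of factors the \textit{length} of a cell.
Lengths add in smash products.
A cell of length $w$ has dimension between $w(2m-1)$ and $w(2m-1+\delta)$.
The assumption $m\ge p^3$ is used only through the inequality
\begin{equation}\label{eq_gap}
2m-1-p\delta>5p^2 .
\end{equation}
It shows that, for $w\le p$, the cells of length at most $w$ form a skeleton of $X^{\wedge j}$, which is separated from the other cells by a wide gap.
So stable maps between smash powers of $X$ induce well-defined maps of the layers $\gr^w$ of length $w$.

Let $A=\gr^1X$.
It has one cell in each dimension $2m-1+iq$, $0\le i<r$, and each cell is attached to the previous one by a unit multiple of $\alpha_1$.
For $a<p$, let $\Lambda^aA$ and $\Gamma^aA$ be the stable summands of $A^{\wedge a}$ defined by the idempotents $\frac1{a!}\sum\pi$ and $\frac1{a!}\sum\mathrm{sgn}(\pi)\pi$, where $\pi$ runs over $\Sigma_a$.
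Since the cells of $A$ have odd dimension, their homology groups are the exterior and the symmetric tensors respectively.
In particular $\Lambda^aA\simeq*$ for $r<a<p$.
Thus
\[
\Lambda=\bigvee_{a=0}^r\Lambda^aA
\]
is an algebra in the stable homotopy category, graded by length.

Let $D_\bullet$ be the length $p$ part of its normalized bar complex.
So $D_j$ is the length $p$ part of $\bar\Lambda^{\wedge j}$, where $\bar\Lambda$ is the augmentation ideal, and $D_j=*$ for $j>p$.
The summands
\[
K_j=\Lambda^{p-j+1}A\wedge\Gamma^{j-1}A\subset D_j\qquad(s\le j\le p)
\]
form a subcomplex, the Koszul complex.
The differential is zero on $K_s=\Lambda^rA\wedge\Gamma^{p-r}A$, since $\Lambda^{r+1}A\simeq*$.
Put $T=\Sigma^sK_s$.

\begin{lem}\label{lem_exact}
For every spectrum $G$, the cochain complex $[D_\bullet,G]$ is exact in degrees $j\le s-2$.
\end{lem}
\begin{proof}
Consider the free $\Lambda$-modules $\Lambda\wedge\Gamma^jA$, $0\le j\le s-1$, with the Koszul differential $\kappa$ and the augmentation to the sphere.
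Let $\eta:\Lambda^aA\wedge\Gamma^jA\to\Lambda^{a-1}A\wedge\Gamma^{j+1}A$ be the de Rham differential.
For $a+j<p$, the Cartan formula $\kappa\eta+\eta\kappa=a+j$ is an identity in $\Z_{(p)}[\Sigma_{a+j}]$, so it holds in the stable homotopy category.
If $j\le s-2$ and $a\le r$, then $a+j<p$.
Hence the augmented complex has a contracting homotopy in degrees at most $s-2$.

The bar resolution is also free and has a contracting homotopy.
By the comparison theorem for resolutions, its identity map is, in degrees at most $s-2$, chain homotopic to a map which factors through $\Lambda\wedge\Gamma^\bullet A$.
All these maps can be taken to preserve length.
So a cocycle in $[D_j,G]$ is cohomologous to one which factors through the length $p$ part of $\Gamma^jA$.
That part is zero, since $j<p$.
\end{proof}

\begin{dfn}
A \textit{realization} of $D_\bullet$ is a sequence of spectra $*=Y_0\to\cdots\to Y_s$ with $Y_j/Y_{j-1}\simeq\Sigma^jD_j$, whose connecting maps are the differentials of $D_\bullet$.
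\end{dfn}

\begin{prp}\label{prp_lift}
For any realization, the inclusion $T\to\Sigma^sD_s$ lifts to a map $T\to Y_s$.
\end{prp}
\begin{proof}
Apply Lemma \ref{lem_exact} to the suspensions of $G=Y_{s-1}$.
The spectral sequence of the filtration shows that the identity of $Y_{s-1}$ factors through $Y_{s-1}\to\Sigma^{s-1}D_{s-1}$.
Hence the attaching map $\Sigma^{s-1}D_s\to Y_{s-1}$ factors through the differential, which vanishes on $K_s$.
\end{proof}

\begin{ex}\label{ex_linear}
The free $E_\infty$-algebra on the spectrum $A$, modulo the terms of length at least $p$, is a structured model of $\Lambda$.
Let $W_\bullet$ be the length $p$ part of its simplicial bar construction and put $W=|W_\bullet|$.
The normalized complex of $W_\bullet$ is $D_\bullet$, so the skeleta of $W$ form a realization.
The homology of $W$ is $\Gamma^p\tilde H_*(\Sigma A)$, and $W$ has a single bottom cell $S^{2pm}$.
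\end{ex}

\begin{prp}\label{prp_realization}
Suppose $X$ has an $A_s$-form and let $P$ be as in Section \ref{sec_An}.
Then the stable layer $\gr^pP$ of length $p$, with the filtration induced by the $P_j$, is a realization of $D_\bullet$.
\end{prp}
\begin{proof}
The layer is defined by \eqref{eq_gap}, and its filtration quotients are $\Sigma^j\gr^p(X^{\wedge j})$.
It suffices to identify the algebra $\gr^*(X_+)$ with $\Lambda$.
Note that $X$ is homotopy associative, since $s\ge3$.

For $w\le r$, the multiplication and the reduced diagonal give maps
\[
A^{\wedge w}\xrightarrow{u}\gr^wX\xrightarrow{v}A^{\wedge w}.
\]
The multiplication commutes with the diagonals and restricts to the folding map on $A\vee A$.
So $vu$ is the sum of all permutations.
Since $\Lambda^wA$ and $\gr^wX$ have free homology of the same rank, $u$ restricts to an equivalence $\Lambda^wA\to\gr^wX$.
Then $v$ is split injective, so $u$ vanishes on the complementary summand.
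By associativity, the product of $\gr^*(X_+)$ is that of $\Lambda$.
\end{proof}

\section{Cyclic powers of $BP$}\label{sec_BP}
Let $C_p$ be the cyclic group of order $p$, with generator $\gamma$.
It acts by permuting the factors on
\[
R=BP^{\wedge p}\quad\text{and}\quad N=(\Sigma^{2m}BP)^{\wedge p}.
\]
As $C_p$-modules, $\pi_iF(Y,N)=R^{2pm-i}(Y)$, where $F$ denotes the function spectrum and $C_p$ acts trivially on $Y$.

Suppose that $C_p$ acts on a spectrum $F$ with $\pi_iF=0$ for $t<i<t+q$.
The $k$-invariant of $\tau_{[t,t+q]}F$ defines a homomorphism
\[
d:H^i(C_p;\pi_tF)\to H^{i+q+1}(C_p;\pi_{t+q}F).
\]
Its kernel consists of the classes which lift to $\pi_{t-i}(\tau_{[t,t+q]}F)^{hC_p}$.
This applies to $F(Y,N)$ whenever the dimensions of the cells of $Y$ are congruent mod $q$.

Let $S\to R$ be the unit.
There is an exact sequence of $C_p$-modules
\begin{equation}\label{eq_ext}
0\to\pi_qR\to\pi_q(R/S)\to\pi_{q-1}S=\Z/p\{\alpha_1\}\to0 .
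\end{equation}
Let $\alpha\in H^1(C_p;\pi_qR)$ be the coboundary of $\alpha_1$.

\begin{lem}\label{lem_chi}
Let $k=\bar\F_p$, with trivial action of $C_p$.
There is an equivariant homomorphism of ungraded rings $\chi:\pi_*R\to k$ with $\chi_*\alpha\ne0$.
\end{lem}
\begin{proof}
A ring homomorphism $\pi_*R\to k$ consists of $p$-typical formal group laws $F_1,\ldots,F_p$ and compatible strict isomorphisms $F_i\to F_j$.
The Honda formal group law of height $p-1$ has a strict automorphism $g(z)=z+az^p+\cdots$ of order $p$ with $a\ne0$ \cite{Rav78}.
Take this law for each $F_i$, and $g^{j-i}$ for the isomorphisms.
The resulting $\chi$ is invariant under cyclic permutation.

Lift $\alpha_1$ to $\pi_q(BP/S)$ in the first factor.
Then $\alpha$ is represented by a cocycle whose value at $\gamma$ is a unit multiple of $t_1\in\pi_q(BP\wedge BP)$, placed in two adjacent factors.
We have $\chi(t_1)=\pm a$.
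\end{proof}

\begin{lem}\label{lem_diff}
Let $1\in H^0(C_p;\pi_0F(S^{2pm},N))$ be the unit class.
If $m$ is prime to $p$, then $\chi_*(d1)\ne0$ in $H^{q+1}(C_p;k)$.
\end{lem}
\begin{proof}
Write $F(S^{2pm},N)=S'\wedge R$, where $S'$ is the sphere of the virtual representation $m(\mathbb{C}[C_p]-\mathbb{C}^p)$.
Let $b\in H^2(C_p;\Z)$ be a generator.
The obstruction to lifting $1$ to $(\tau_{\le q-1}S')^{hC_p}$ lies in $H^q(C_p;\pi_{q-1}S)$.
It is given by $\mathcal{P}^1$ on the Thom class of the negative of this representation, that is, by
\[
-m\sum_{i=1}^{p-1}(ib)^{p-1}=mb^{p-1}.
\]
The unit $\tau_{\le q}S'\to\tau_{\le q}(S'\wedge R)$ is an isomorphism on $\pi_0$.
On the connected covers it is a map $\Sigma^{q-1}H\Z/p\to\Sigma^qH\pi_qR$ whose cofiber is $\Sigma^qH\pi_q(R/S)$.
So this map is the extension \eqref{eq_ext}, and $d1$ is the coboundary of the above obstruction.
Thus $d1$ is a unit multiple of $mb^{p-1}\alpha$.
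Multiplication by $b$ is injective on $H^*(C_p;k)$, so we conclude by Lemma \ref{lem_chi}.
\end{proof}

Put $U=R^*(\Sigma A)$ and $\bar U=U\otimes_{\pi_*R}k$, where the tensor product is taken along $\chi$.
Then $U$ is free of rank $r$ over $\pi_*R$, and $\bar U$ is a $k[C_p]$-module.

\begin{lem}\label{lem_projective}
The $k[C_p]$-module $\Sym^j\bar U$ is projective for $p-r<j<p$.
\end{lem}
\begin{proof}
The skeleta of $A$ filter $\bar U$ by trivial modules of dimension one.
Two consecutive cells form the cone of a unit multiple of $\alpha_1$.
So the extension between two consecutive layers is a unit multiple of $\chi_*\alpha$, and is nontrivial.
Hence $\bar U$ is a single Jordan block, that is, $\bar U\cong k[C_p]/U'$ with $\dim U'=p-r$.

The rest is a result of Almkvist and Fossum \cite{AF78}, whose proof is short.
The Koszul complex resolves $\Sym^j\bar U$ by the modules $\Lambda^iU'\otimes\Sym^{j-i}k[C_p]$, $0\le i\le p-r$.
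Here $0<j-i<p$, so $C_p$ permutes the monomials of degree $j-i$ freely.
Thus $\Sym^j\bar U$ has a finite free resolution, and it is projective since $k[C_p]$ is self-injective.
\end{proof}

\section{Nonexistence of $A_n$-forms}\label{sec_non}
We define an obstruction class from the spectrum $A$ alone.
Then we evaluate it on the realizations of Example \ref{ex_linear} and Proposition \ref{prp_realization}.

The complex $R^*(D_\bullet)$ is the length $p$ part of the cobar complex of an exterior coalgebra.
Its cohomology is $\Sym^pU$, concentrated in degree $p$.
Restriction to $K_\bullet$ is a quasi-isomorphism onto the Koszul complex
\[
R^*(K_j)\cong\Lambda^{p-j+1}U\otimes\Sym^{j-1}U\qquad(s\le j\le p).
\]
Thus the hypercohomology $\mathbb{H}^{p+i}(C_p;R^*(D_\bullet))$ is $H^i(C_p;\Sym^pU)$.
Restriction to $K_s$ is a chain map to a complex concentrated in degree $s$.
As $p-s=r-1$, it induces
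\[
\mathrm{res}:H^i(C_p;\Sym^pU)\to H^{i+r-1}(C_p;R^*(K_s)).
\]

Choose $\bar x\in BP^{2m}(\Sigma A)$ which restricts to $1$ on the bottom cell.
Let $\bar x_1,\ldots,\bar x_p\in U$ be its images under the $p$ inclusions $BP\to R$.
Their product is invariant, so we can define
\[
\xi=\bar x_1\cdots\bar x_p\in H^0(C_p;\Sym^pU),\qquad c=\mathrm{res}(\xi)\in H^{r-1}(C_p;\pi_{r-1}F(T,N)).
\]
The cells of $T$ have dimensions congruent to $2pm-r+1$ mod $q$, so $dc$ is defined.

We use the following observation twice.
Let $F^\bullet$ be a cosimplicial spectrum and let $\Tot_s$ be the homotopy limit over $\Delta_{\le s}$.
Then $\Tot_s\tau_{\ge t}F^\bullet$ is $(t-s)$-connective.
Its group $\pi_{t-s}$ is the cokernel of the last differential of the normalized complex of $\pi_tF^\bullet$ truncated at degree $s$.

\begin{prp}\label{prp_nonzero}
We have $dc\ne0$.
\end{prp}
\begin{proof}
Let $F^\bullet=F(W_\bullet,N)$, with $W_\bullet$ as in Example \ref{ex_linear}.
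The groups $\pi_tF^\bullet$ vanish unless $t\equiv p$ mod $q$, and their cohomology is concentrated in degree $p$.
So $\Tot\,\tau_{\ge t}F^\bullet\simeq\tau_{\ge t-p}F(W,N)$.
In particular we may regard $\xi$ as a class in $H^0(C_p;\pi_0F(W,N))$.

Proposition \ref{prp_lift} gives a map from $T$ to the $s$-skeleton of $W$, hence a map $\Tot_sF^\bullet\to F(T,N)$.
By the observation above, this induces an equivariant map of towers
\[
\Tot\,\tau_{\ge t}F^\bullet\to\Tot_s\tau_{\ge t}F^\bullet\to\tau_{\ge t-s}F(T,N).
\]
On the layers it is restriction to $K_s$.
Therefore $dc=\pm\mathrm{res}(d\xi)$.

The restriction of $\xi$ to the bottom cell of $W$ is $\pm1$.
By naturality and Lemma \ref{lem_diff}, the image of $d\xi$ under
\[
H^{q+1}(C_p;\Sym^pU)\to H^{q+1}(C_p;\Sym^p\bar U)\to H^{q+1}(C_p;k)
\]
is nonzero.
So $d\xi$ remains nonzero after tensoring with $k$.
By Lemma \ref{lem_projective}, the terms $\Lambda^{p-j+1}\bar U\otimes\Sym^{j-1}\bar U$ with $s<j\le p$ are projective.
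Hence, after tensoring with $k$, the map $\mathrm{res}$ is an isomorphism for $i>0$.
Thus $\mathrm{res}(d\xi)\ne0$.
\end{proof}

\begin{prp}\label{prp_zero}
If $X$ admits an $A_s$-form, then $dc=0$.
\end{prp}
\begin{proof}
Let $X_\bullet$ and $P$ be as in Section \ref{sec_An}.
We first truncate the coefficients.
Put $\ell=p\delta+q+1$, $Q=\Sigma^{2m}\tau_{\le\ell}BP$ and $N'=Q^{\wedge p}$.
The map $N\to N'$ is an isomorphism on $\pi_i$ for $i\le2pm+\ell$, and $\dim D_j\le p(2m-1+\delta)$.
So replacing $N$ by $N'$ changes neither $\pi_pF(D_j,N)$ nor $\tau_{\le r-1+q}F(T,N)$.

The cells of $P/\Sigma A$ have dimension at least $4m-1$, which exceeds $2m+\ell+1$ by \eqref{eq_gap}.
So $\bar x$ extends to a map $y:P\to Q$.
We denote its restriction to $\Sigma X$ again by $\bar x$.
This class is primitive, because $\pi_1F(X\wedge X,Q)=0$.

\textit{The norm of $y$.}
We regard $y$ as an element of $\pi_0\Tot_sF(X_{\bullet+},Q)$.
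It is zero on $X_0$, so it lifts to $\pi_0\Tot_s\tau_{\ge1}F(X_{\bullet+},Q)$.
The image of the lift in $H^1(\pi_1F(X_{\bullet+},Q))$ is the cocycle $\bar x$.
The diagonals of the spaces $X_j$ give a cosimplicial $C_p$-equivariant product
\[
\bigl(\tau_{\ge1}F(X_{\bullet+},Q)\bigr)^{\wedge p}\to\tau_{\ge p}F(X_{\bullet+},N').
\]
The functor $\Tot_s$ is lax symmetric monoidal.
So the $p$-th smash power of the lift defines an element
\[
\nu\in\pi_0\bigl(\Tot_s\tau_{\ge p}F(X_{\bullet+},N')\bigr)^{hC_p}.
\]

\textit{The leading term of $\nu$.}
Since $X$ is homotopy associative, the groups $\pi_1F(X^j_+,Q)$ and $\pi_pF(X^j_+,N')$ form cosimplicial abelian groups defined for \textit{all} $j\ge0$.
Let $M^\bullet$ be the normalized complex of the second one.
We apply the same construction to the associated cosimplicial Eilenberg--Mac Lane spectra, with $\Tot$ in place of $\Tot_s$.
From the cocycle $\bar x$ we obtain a class
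\[
\xi_X\in\mathbb{H}^p(C_p;M^\bullet).
\]
Its underlying class in $H^p(M^\bullet)$ is the cup product of the $p$ images of $\bar x$.
By naturality, the image of $\nu$ under $\tau_{\ge p}\to\tau_{[p,p]}$ is the truncation of $\xi_X$ to degrees at most $s$.

By \eqref{eq_gap}, the cells of length less than $p$ do not contribute to $M^j=\pi_pF(X^{\wedge j},N')$.
So restriction to the cells of length at most $p$ is a chain map $M^\bullet\to\pi_pF(D_\bullet,N)$.
Here we use the identification of $\gr^*(X_+)$ in the proof of Proposition \ref{prp_realization}.
The image of $\xi_X$ lies in $H^0(C_p;\Sym^pU)$, so it is determined by its underlying class.
Hence it is $\pm\xi$.

\textit{Restriction to $T$.}
By Propositions \ref{prp_realization} and \ref{prp_lift}, there is a stable map $T\to\gr^pP$ lifting $T\to\Sigma^sD_s$.
Let $P'\subset P$ be the union of the cells of length less than $p$.
By \eqref{eq_gap}, the spectrum $F(P',N')$ is $5p^2$-connective, and $5p^2>r+q$.
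So we obtain an equivariant map
\[
\Tot_sF(X_{\bullet+},N')\to\tau_{\le r-1+q}F(T,N).
\]
Its restriction to $\Tot_s\tau_{\ge p}F(X_{\bullet+},N')$ lifts to $\tau_{[r-1,r-1+q]}F(T,N)$, and on $\pi_{r-1}$ it is restriction to $K_s$.
Therefore the image of $\nu$ is an element of $\pi_0(\tau_{[r-1,r-1+q]}F(T,N))^{hC_p}$ which lifts $\pm\mathrm{res}(\xi)=\pm c$.
This means that $dc=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Propositions \ref{prp_nonzero} and \ref{prp_zero}, $X$ admits no $A_s$-form, where $s=p-r+1$.
\end{proof}

\begin{rem}
When $r=1$, we have $T=S^{2pm}$ and $c=1$, and the argument is a form of the relation $\mathcal{P}^1\mathcal{P}^{m-1}y=my^p$.
When $r>1$, the $p$-th power of $y$ vanishes in $P$, because $s<p$.
What remains of it is the class $c$ in filtration $r-1$.
\end{rem}

\begin{proof}[Proof of Corollary \ref{corC}]
If $p\ge r+n$, apply Theorem \ref{thmA}.
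Suppose $p<r+n$, and put $r'=\max\{1,p-n+1\}$ and $s=p-r'+1$.
Then $r'\le\min\{r,p-2\}$ and $s\le n$.

Localized at $p$, the space $\Sigma\mathbb{C}P^\infty$ has a wedge summand with one cell in each dimension $iq+1$, $i\ge1$ \cite{MNT71}.
Its first $p$ cells are linked by $\mathcal{P}^1$.
Take the first $r'$ cells and suspend until the bottom cell has dimension $2m-1$, where $m\ge p^3$ is prime to $p$.
By \cite{CHZ79} or \cite{CN84}, this complex maps to a $p$-local finite $H$-space $X'$ so as to give the exterior generators of the homology.
Theorem \ref{thmB} shows that $X'$ has no $A_s$-form.

Let $X$ be the product of $X'$ with $r-r'$ localized odd spheres of dimension greater than $s(\dim X'+1)$.
It is an $H$-space of rank $r$ with torsion free homology.
By cellular approximation, an $A_s$-form on $X$ could be deformed so as to restrict to an $A_s$-form on the skeleton $X'$.
Hence $X$ admits no $A_n$-form.
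\end{proof}

\end{document}
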